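# An elementary proof of the 3/2 unpinning law for nonlocal bistable fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Faye, Scheel and Stauffer showed that the front speed in the nonlocal Nagumo equation grows like the 3/2 power of the distance to the pinning region. We give a short proof, with the same error term and a closed formula for the constant. Taking the profile as independent variable reduces the problem to a scalar equation with an exact area constraint. The area is then found by direct comparison with the Airy equation. The method also handles their one-sided kernel and proves their formally derived 5/4 law.

## 1. Introduction

Consider
$$U_t=d\,(K*U-U)+f(U),\qquad f(u)=u(1-u)(u-a),\qquad d>0,\quad 0<a<1 .$$
A *front* is a solution $U=u(ct-x)$ with $u$ nondecreasing, $u(-\infty)=0$ and $u(\infty)=1$. Writing $x$ again for the argument of $u$, we have
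$$c\,u_x=d\,(w-u)+f(u),\qquad w(x)=\int K(y)\,u(x+y)\,\mathrm dy. \tag{1}$$
If $c=0$, the profile may jump.

For $K=\frac12e^{-|x|}$, a front exists and is unique up to translation [2]. For $d<1/4$ it is *pinned*, meaning $c=0$, on an interval $a_-\le a\le 1-a_-$. The endpoint is determined by $3d=1-a_-+a_-^2-\sqrt{1-2a_-}$; see [1, 2]. Equivalently,
$$a_-=\tfrac12(1-\sigma^4),\qquad\text{where }\sigma\in(0,1)\text{ solves }\ 3-4\sigma^2+\sigma^8=12d .$$
We take this as the definition of $a_-$. Let $-\Omega=-2.3381\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

**Theorem 1** ([1, Theorem 3.1]). *Let $K=\frac12e^{-|x|}$ and $0<d<1/4$. As $\mu=a_--a\downarrow0$,*
$$c=k_1\mu^{3/2}+O(\mu^2|\log\mu|),\qquad k_1=\frac1{\sigma Q}\Big(\frac{1-\sigma^6}{6\Omega}\Big)^{3/2}.$$
*Here $Q=\big(f(\beta)^2-2d\int_0^\beta f\big)^{1/2}$ and $\beta=(1+a-\sigma)/3$, both evaluated at $a=a_-$. At the right boundary, $-c$ has the same expansion with $\mu=a-(1-a_-)$.*

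**Previous work.** The only proof I know is that of [1], which studies a three-dimensional slow–fast system. It uses:

- Fenichel's slow manifolds and foliations [5];
- the fold theorem that Krupa and Szmolyan proved by blow-up [7], extended to three dimensions;
- a Lyapunov–Schmidt matching of stable and unstable manifolds.

**What is new.** The proof in Sections 2–4 uses none of these tools and no lemma of [1]. Given the front, it needs only calculus and the basic properties of $\mathrm{Ai}$. An exact identity, (6), replaces the matching. The passage through the fold, including its logarithmic error, is proved from scratch in Section 3 by two comparisons.

Section 5 is not needed for Theorem 1. It reproves the one-sided result [1, Theorem 3.3]. It also proves the 5/4 law [1, Main Result 3.2], for which [1] gives an argument that it describes as not fully rigorous.

**Credit.** Using $u$ as independent variable is classical for local fronts [6]. The role of the Airy equation at a fold is classical in relaxation oscillations [8]. Identities (5) and (6) are moving-front versions of the Hamiltonian in [1] and the area criterion in [2]. For stationary profiles, the link between these two appears in [1, 4].

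## 2. Reduction to a scalar equation

Throughout, $\mu>0$ is small, and constants $C$ depend only on $d$.

### The cubic

Put
$$G(u)=d\cdot u-f(u),\qquad s=\sqrt{1-a+a^2-3d},\qquad b=\tfrac13(1+a-s),\qquad z=u-b .$$
Expanding at $b$ gives
$$G(u)=G(b)-z^2(s-z). \tag{2}$$
At $a=a_-$ we have $s=\sigma$ and
$$b=\tfrac16(3-2\sigma-\sigma^4),\qquad a-b=\tfrac13(\sigma-\sigma^4),\qquad b+s=\tfrac16(3+4\sigma-\sigma^4).$$
So $0<b<a$ and $b+s<1$ for all nearby $a$.

Let $h_0=z^2(s-z)$ for $0\le z\le s$, and $h_0=0$ elsewhere. By (2), $\bar G=G+h_0$ is the running maximum of $G$. It rises from $0$ to $d$ on $[0,1]$. Set
$$D=\int_0^1(f-h_0)=\frac{1-2a-s^4}{12}=\frac{1-\sigma^6}{6}\,\mu+O(\mu^2)>0. \tag{3}$$

### The front moves

For our kernel, $w_{xx}=w-u$ almost everywhere, $0\le w_x\le\frac12$, and $w_x(\pm\infty)=0$.

Suppose $c=0$. Then $G(u)/d=w$, so $u\ge\psi(w)$, where $\psi(y)$ is the first point at which $\bar G/d$ reaches $y$. Hence
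$$0=\int_{\mathbb R} w_{xx}w_x=\int_{\mathbb R}(w-u)w_x\le\frac12-\int_0^1\psi=\frac1d\int_0^1\bar G-\frac12=-\frac Dd,$$
contradicting (3).

Thus $c\neq0$, the profile is smooth, and $w_x=K*u_x>0$. Differentiating (1) gives $c\,u_{xx}=d\,w_x-G'(u)u_x$. A zero of $u_x\ge 0$ would also be a zero of $u_{xx}$, hence of $w_x$. So $u_x>0$.

### Two identities

We may now regard
$$h=c\,u_x,\qquad q=d\,w_x$$
as functions of $u\in(0,1)$. Both tend to $0$ at the endpoints, and $0<q\le\frac12$. The differentiated equation becomes
$$hh'=cq-G'h,\qquad\text{that is,}\qquad (G+h)'=\frac{cq}h. \tag{4}$$
The function $r=h-f=d\,(w-u)$ satisfies $q_x=r$ and $r_x=q-d\,u_x$. So $(q^2-r^2)_x=2d\,r\,u_x$, and
$$q^2=(h-f)^2+2d\int_0^u(h-f). \tag{5}$$
Taking $u=1$ gives $\int_0^1h=\int_0^1f>0$. Therefore $c>0$ and $h>0$, and the excess $m=h-h_0$ satisfies
$$\boxed{\ \int_0^1m=D.\ } \tag{6}$$
It remains to compute this area in terms of $c$.

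### Rough bounds

By (4), $G+h$ is increasing. It lies above $G$, hence above $\bar G$, so $0\le m\le h$. Also $m'=(G+h)'-\bar G'\le cq/h$, except at the corner $u=b+s$. Thus $(m^2)'\le 2cq\le c$. Since $m(0)=0$,
$$0\le m\le\sqrt c. \tag{7}$$

Put $q_*=\big(f(b)^2-2d\int_0^bf\big)^{1/2}$. This is bounded away from $0$, because $f<0$ on $(0,b]$. By (7), replacing $h$ by $h_0$ changes the right side of (5) by $O(\sqrt c)$; here $h=r+f$ is bounded. The result is a Lipschitz function of $u$ with value $q_*^2$ at $b$. Since $|q-q_*|\le|q^2-q_*^2|/q_*$, we get
$$|q-q_*|\le C(\sqrt c+|z|). \tag{8}$$

Next, integrate the first form of (4) over $[0,1]$. Since $\int G'h_0=-\int h_0'h_0=0$,
$$c\int_0^1q=\int_0^1G'm\le CD.$$
By (5), $q\ge|f|$ on $[0,a]$. Hence
$$c\le CD\to0. \tag{9}$$

Finally, integrate the same equation over $[b+s,1]$, where $h=m$ and $G'=z(3z-2s)\ge s^2$. With (7), this gives
$$s^2\int_{b+s}^1m\le c\int_{b+s}^1q+\tfrac12m(b+s)^2\le c. \tag{10}$$

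## 3. The fold

**Lemma.** *Let $b,s,q_*$ stay in a compact subset of $(0,\infty)$. Suppose that $h(0)=0$, and that on $(0,b+s]$ the functions $h$ and $q$ are positive and satisfy (4) and (8), with $G$ as in (2). Put $L=\Omega\,(c^2q_*^2/s)^{1/3}$. Then, as $c\downarrow0$, the function $m=h-h_0$ satisfies*
$$\int_0^{b+s}m=sL+O(c|\log c|),\qquad m(b+s)=L+O(c|\log c|).$$

*Proof.* We use the variable $z\in[-b,s]$, in which (4) reads
$$h'=\frac{cq}h+2sz-3z^2 .$$
We compare $h$ with an explicit solution of $H'=cq_*/H+2sz$.

**Step 1: the model.** Recall that $\mathrm{Ai}''(y)=y\,\mathrm{Ai}(y)$, that $\mathrm{Ai}>0$ on $(-\Omega,\infty)$, and that $\mathrm{Ai}$ and $\mathrm{Ai}'$ decay rapidly at $+\infty$. For $y>-\Omega$ put
$$t=\frac{\mathrm{Ai}'(y)}{\mathrm{Ai}(y)},\qquad \Phi=t^2-y=\frac1{\mathrm{Ai}(y)^2}\int_y^\infty\mathrm{Ai}^2>0 .$$
The last equality follows from $(\mathrm{Ai}'^2-y\mathrm{Ai}^2)'=-\mathrm{Ai}^2$.

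Since $\mathrm dt/\mathrm dy=-\Phi$ and $t^2>y$, the variable $t$ decreases from $+\infty$ to $-\infty$. So $\Phi$ is a function of $t\in\mathbb R$. It satisfies $\Phi'=1/\Phi+2t$, and $\Phi-t^2=-y$ increases to $\Omega$. We need two bounds.

- For $t<0$, the monotonicity of $\mathrm{Ai}'/\mathrm{Ai}$ gives $\mathrm{Ai}(y+\tau)\le\mathrm{Ai}(y)e^{t\tau}$ for $\tau\ge0$. Hence $\Phi\le1/(2|t|)$.
- For $t>0$, we have $\Phi-t^2\ge\Phi(0)>0$, so $(\Phi-t^2)'\le t^{-2}$. Hence $\Omega-(\Phi-t^2)\le1/t$.

Now set $\delta=(cq_*/s^2)^{1/3}$, $H(z)=s\delta^2\Phi(z/\delta)$ and $Y=H-sz^2$. Then $Y'=cq_*/H$ and $L=\Omega s\delta^2$. The two bounds, with the continuity of $\Phi$ near $0$, give
$$H\le\frac{Cc}{\delta+|z|}\quad(z\le0),\qquad\qquad Y\ge\frac{\delta^2}C,\quad 0\le L-Y\le\frac{Cc}{\delta+z}\quad(z\ge0). \tag{11}$$
Also, (8) implies $|q-q_*|\le C(\delta+|z|)$.

**Step 2: before the fold.** We claim that $e=h-H$ satisfies
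$$|e|\le Cc\quad\text{on }[-b,0]. \tag{12}$$
Subtracting the equations for $h$ and $H$ and multiplying by $hH/c$ gives
$$q_*e=(q-q_*)H-(e'+3z^2)\,\frac{hH}c .$$
Take a point of $[-b,0]$ where $|e|$ is largest. If it is $-b$, then $|e|=H(-b)\le Cc$. Otherwise $ee'\ge0$ there.

- If $e>0$, then $e'\ge0$, so $q_*e\le|q-q_*|H$.
- If $e<0$, then $e'\le0$ and $h<H$, so $q_*|e|\le|q-q_*|H+3z^2H^2/c$.

Both bounds are $O(c)$ by (11). This proves (12).

**Step 3: after the fold.** On $[0,s]$ we have $m'=cq/(m+h_0)$ and $H=Y+h_0+z^3$. Therefore
$$(m-Y)'=cq\Big(\frac1{m+h_0}-\frac1{Y+h_0}\Big)+\frac c{Y+h_0}\Big(q-q_*+\frac{q_*z^3}H\Big).$$
The first term has the sign opposite to $m-Y$. In the second, $z^3/H\le z/s$. So, almost everywhere,
$$|m-Y|'\le\frac{Cc\,(\delta+z)}{\delta^2+z^2(s-z)}\le\frac{Cc}{\delta+z}+\frac{Cc}{\delta^2+s-z}.$$
For the last inequality, treat $z\le s/2$ and $z\ge s/2$ separately. At $z=0$ we have $m-Y=e=O(c)$. Integrating gives
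$$|m-Y|\le Cc|\log c|\quad\text{on }[0,s]. \tag{13}$$

**Step 4: the area.** By (11), both $\int_{-b}^0H$ and $\int_0^s(L-Y)$ are $O(c|\log c|)$, and $Y(s)=L+O(c)$. Since $m=h$ for $z\le0$, the lemma follows from (12) and (13). ∎

## 4. Proof of Theorem 1

By (8) and (9), the lemma applies. Together with (6) and (10), it gives
$$D=\Omega\,(s\,q_*c)^{2/3}+O(c|\log c|).$$
Since $c\to0$, this and (3) show that $c$ is of exact order $\mu^{3/2}$. Hence
$$c=\frac1{s\,q_*}\Big(\frac D\Omega\Big)^{3/2}\Big(1+O(\mu^{1/2}|\log\mu|)\Big).$$
Inserting (3) and $s\,q_*=\sigma Q+O(\mu)$ gives the expansion.

The symmetry $(u(x),a,c)\mapsto(1-u(-x),\,1-a,\,-c)$ of (1) gives the statement at the right boundary. ∎

**Remark.** For $d=1/10$ we get $\sigma\approx0.67921$, $Q\approx0.043973$ and $k_1\approx0.5457$. This is the predicted value in [1, Table 1]. Formula (3.13) for $k_1$ in the arXiv version of [1] appears to contain a misprint. In the notation there, its factor $w_*-u_*$ should be $(u_+-u_-)/v_*$.

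## 5. Two further applications

### The one-sided kernel

**Theorem 2** ([1, Theorem 3.3]). *Let $K=e^{-x}\mathbf 1_{x>0}$, and suppose that the pinning boundary $a_*=2\sqrt d$ lies in $(0,1)$. For small $\mu=a_*-a>0$ there is a front, unique up to translation, and*
$$c=\frac{1-\sqrt d}{d^{1/4}}\Big(\frac\mu\Omega\Big)^{3/2}+O(\mu^2|\log\mu|).$$

*Proof.* Yagisita [9] proved that a monotone front exists whenever the kernel is a Borel probability measure and $f$ is bistable with $f'(a)>0$. This gives existence.

*The cubic.* For $a<a_*$, the function $d-G(u)=(1-u)(u^2-au+d)$ is positive exactly when $u<1$. At $a=a_*$ this factorization gives $b=\sqrt d$ and $s=1-\sqrt d$. For small $\mu>0$ we have $G(b+s)=G(b)<d$, and so $0<b<a<b+s<1$. Since $\partial_aG=u(1-u)$ and $G'(b)=0$,
$$d-G(b)=\sqrt d\,(1-\sqrt d)\,\mu+O(\mu^2). \tag{14}$$

*The front moves.* Here $w_x=w-u\ge0$. If $c=0$, then $f(u)\le0$, so $u$ jumps from some $u_0\le a$ directly to $1$. At the jump $w=1$, so $G(u_0)=d$, which is impossible.

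Thus $c\ne0$, and $(u,w)$ solves a smooth planar system. It never reaches the equilibrium $(1,1)$, so $w_x>0$. As before, $u_x>0$ and (4) holds, now with $q=h-f$ in place of (5). Evaluating at $u=a$ gives $c>0$. The proof of (7) is unchanged, and (8) follows with $q_*=-f(b)=d(1-\sqrt d)+O(\mu)$.

*The speed.* The function $G+h$ increases to $d$, with derivative $c(1-f/h)$. This derivative is at least $c$ on $[b,a]$, so $c(a-b)\le d-G(b)\to0$. It is at most $c$ on $[b+s,1)$, so the lemma gives
$$d-G(b)=m(b+s)+O(c)=\Omega\,(c^2q_*^2/s)^{1/3}+O(c|\log c|).$$
Insert (14) and solve for $c$ as in Section 4.

*Uniqueness.* We use the classical integrating-factor argument (compare [6]). Given two fronts, put $E=\exp\big(-\int_a^u c_1f/(h_1h_2)\big)\in(0,1]$. Then
$$\big(E\,(h_2-h_1)\big)'=(c_2-c_1)\,E\,q_2/h_2 .$$
Since $E\,(h_2-h_1)$ vanishes at both endpoints, $c_1=c_2$ and $h_1=h_2$. ∎

### The tip of the pinning region

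**Theorem 3.** *There is a unique continuous $\Psi\ge0$ on $\mathbb R$ with*
$$(\Psi^2)'=2-6t^2\Psi,\qquad \Psi(-\infty)=0,$$
*and $I=\int_{\mathbb R}\Psi$ is finite and positive. For $K=\frac12e^{-|x|}$, $d=\frac14$ and $\mu=\frac12-a\downarrow0$,*
$$c=8\sqrt2\,\Big(\frac\mu{6I}\Big)^{5/4}(1+o(1)).$$

*Proof.* Now $s=\mu$, $b=\frac12-\frac23\mu$, $D=(2\mu-\mu^4)/12>0$ and $q_*^2\to1/128$. The derivation of (4)–(9) therefore applies unchanged. In particular $c\to0$, $h\to0$ uniformly, and $\mu\le CD\le C\sqrt c$.

Put $\lambda=(cq_*)^{1/5}$, $z=\mu/3+\lambda t$ and $h=\lambda^3\varphi(t)$. Then (4) becomes
$$\varphi\varphi'=\rho-3t^2\varphi,\qquad \rho=\frac1{q_*}\Big(q+\frac{\mu^2h}{3c}\Big).$$
This holds on intervals that exhaust $\mathbb R$, with $\varphi=0$ at their endpoints. We have $\rho\le R$ for a constant $R$, and $\rho\to1$ locally uniformly by (8).

For $t<0$, the function $\varphi$ stays below the increasing function $R/(3t^2)$, because $\varphi'\le0$ at a first contact. Since $(\varphi^2)'\le 2R$, it follows that $\varphi^2\le R^2/9+2R(t+1)$ for $t\ge-1$.

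Fix $T$, independent of $\mu$, with $T^5>R$ and $\varphi(T)<T^3$. For $t\ge T$, the function $\varphi$ stays below $T^5/t^2$, because at a first contact $\varphi'<-2t^2\le(T^5/t^2)'$. Altogether $\varphi\le C/(1+t^2)$, and hence $|(\varphi^2)'|\le C$.

By Arzelà–Ascoli, every sequence $\mu\to0$ has a subsequence along which $\varphi$ converges locally uniformly to a solution $\Psi$ as in the statement. For any two such solutions, $|\Psi_1^2-\Psi_2^2|$ is nonincreasing and vanishes at $-\infty$. So $\Psi$ is unique and $\varphi\to\Psi$. The limit is integrable by the bound on $\varphi$, and nonzero by its equation. Dominated convergence gives
$$\frac\mu6=\int_0^1f=\int_0^1h=\lambda^4\,(I+o(1)).$$
Since $c=\lambda^5/q_*$, the theorem follows. ∎

The curve $y=t^3+\Psi(t)$ is the trajectory $\gamma_0$ of [1]. The area $I$ between it and $y=t^3$ is their constant $-C_0$. Their numerical value $2.6524$ gives the prefactor $0.3559$, as in [1, Table 1].

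## References

1. T. Anderson, G. Faye, A. Scheel, D. Stauffer, *Pinning and unpinning in nonlocal systems*, J. Dynam. Differential Equations 28 (2016), 897–923. Numbering refers to arXiv:1409.3339.
2. P. Bates, P. Fife, X. Ren, X. Wang, *Traveling waves in a convolution model for phase transitions*, Arch. Rational Mech. Anal. 138 (1997), 105–136.
3. N. Berglund, H. Kunz, *Memory effects and scaling laws in slowly driven systems*, J. Phys. A 32 (1999), 15–39. The 4/5 area scaling behind Theorem 3 appears there for dynamic hysteresis.
4. C. Besse, A. Capel, G. Faye, G. Fouilhé, *Asymptotic behavior of nonlocal bistable reaction-diffusion equations*, arXiv:2201.06482.
5. N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979), 53–98.
6. P. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977), 335–361.
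7. M. Krupa, P. Szmolyan, *Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions*, SIAM J. Math. Anal. 33 (2001), 286–314.
8. E. F. Mishchenko, N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum, 1980.
9. H. Yagisita, *Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach*, Publ. Res. Inst. Math. Sci. 45 (2009), 955–979; arXiv:0810.3398.
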